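\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Asymmetric Duffing oscillator: the birth of all period doublings of a cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study period doubling in the forced asymmetric Duffing oscillator without the harmonic balance approximation. We prove that, whenever the amplitude of the periodic force exceeds the constant force, there are infinitely many low-frequency windows in which every period doubling of a complete cascade is born at an isolated point. The windows are located by two analytical conditions. In each window the damping values at successive births obey the Feigenbaum law, and the frequencies converge geometrically.
\end{abstract}

\section{Introduction and motivation}
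\label{intro}

In forced oscillators a period-doubled response often occupies a bounded interval of frequencies, called a bubble. When the damping is reduced, new bubbles open inside the old ones until the motion becomes chaotic.

We examine this process for the asymmetric Duffing equation
\begin{equation}
\ddot y+2\zeta\dot y+\gamma y^{3}=F_{0}+F\cos(\Omega t),\qquad \gamma>0,\quad 0<F_0<F,
\label{duffing}
\end{equation}
keeping $\gamma$, $F_0$, $F$ fixed and varying the frequency $\Omega$ and the damping $\zeta$.

An approximate criterion for the first period doubling in Eq.~(\ref{duffing}) goes back to Szempli\'nska-Stupnicka and Bajkowski \cite{SB}, see also \cite{KB}. Kyzio{\l} and Okni\'nski \cite{KO1} identified the birth of this doubling with an isolated point of the implicit function given by the criterion. They computed this point for a two-parameter family of oscillators, with $F\cong5.186F_0$. They also computed six doublings numerically. These appeared at nearly the same frequency, and the ratios of the damping intervals approached the Feigenbaum constant $\delta=4.669\ldots$ \cite{Fe}. They suggested that the higher doublings are born by a similar mechanism.

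The subsequent papers \cite{KO2,KO3} treat the $1:2$ resonance in more detail, again through approximate amplitude equations. Individual doublings in various systems can be verified by computer-assisted methods, see for example \cite{HL}. Nested bubbles were described by Bier and Bountis \cite{BB}, and the rate $\sqrt\delta$ for two colliding cascades by Oppo and Politi \cite{OP}. We know of no proof that a complete cascade of bubbles occurs in Eq.~(\ref{duffing}).

Our aim is to give such a proof. For all $\gamma$, $F_0$, $F$ as in (\ref{duffing}) we find infinitely many windows in the $(\Omega,\zeta)$ plane in which a stable solution of period $2\pi/\Omega$ undergoes a complete cascade. The $n$-th doubling is born at a single point $(\Omega_n,\zeta_n)$, where the exact amplitude-frequency function has an isolated point, and
\begin{equation}
\frac{\zeta_{n-1}-\zeta_{n}}{\zeta_{n}-\zeta_{n+1}}\longrightarrow\delta,\qquad \Omega_n=\Omega_\infty+O(\delta^{-n}).
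\end{equation}
The windows lie at small $\Omega$. The particular window near $\Omega=0.48$ computed in \cite{KO1} is not covered.

We start from a known picture of a strongly or slowly driven oscillator: it rings adiabatically about a moving equilibrium and is kicked when the force changes sign. Formal asymptotic treatments are due to Byatt-Smith \cite{BS} and to Eilenberger and Schmidt \cite{ES}. We need error bounds for complex data, and we derive them here. Rescaling a return map near a fold is a standard tool \cite{PT}, and compositions of two quadratic maps are a standard model for two folds \cite{Mi1}. Universality for strongly dissipative maps originates in \cite{CEK}, and we use it in the form proved in \cite{CLM,Ly}.

In Section \ref{slow} we compute the motion between the zeros of the force, and in Section \ref{passage} the passage through a zero. Section \ref{birth} gives the conditions which locate the windows. Section \ref{build} deals with perturbations of the quadratic cascade. The main theorem is stated and proved in Section \ref{diff}, and its scope is discussed in Section \ref{summary}.

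\section{Slow forcing: asymptotic solution}
\label{slow}

Let $F_1=\sqrt{F^2-F_0^2}$ and $p(\tau)=(F_0+F\cos\tau)/F_1$. The function $p$ has two zeros per period, with slopes $\pm1$. They divide the period into a short stretch ($j=1$, $p<0$) and a long stretch ($j=2$, $p>0$), of lengths $\ell_1=2\arccos(F_0/F)$ and $\ell_2=2\pi-\ell_1$. The index $j$ is taken modulo 2. With $\tau$ counted from the beginning of stretch $j$, $|p|$ equals
\[
p_j(\tau)=\sin\tau+(-1)^j\frac{F_0}{F_1}(1-\cos\tau).
\]
We define
\begin{equation}
\theta_j=\sqrt3\int_0^{\ell_j}p_j^{1/3}d\tau,\quad
b_j(\mu)=\frac7{12}\int_0^{\ell_j}p_j^{-2/3}e^{-2\mu\tau}d\tau,\quad
\rho_j=e^{-\mu\ell_j}.
\label{constants}
\end{equation}
Since $F_0>0$, we have $\ell_1<\ell_2$, and $p_1<p_2$ on $(0,\ell_1)$. Together with Watson's lemma this gives, as $\mu\to\infty$,
\begin{equation}
\theta_1<\theta_2,\quad \frac{\rho_2}{\rho_1}\to0,\quad
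b_j\sim\frac7{12}\Gamma(\tfrac13)(2\mu)^{-1/3},\quad \frac{db_j}{d\mu}\sim-\frac{b_j}{3\mu}.
\label{asym}
\end{equation}

We work near a reference point $(\hat\Omega,\hat\zeta)$ with $\hat\Omega$ small and $\hat\mu=\hat\zeta/\hat\Omega$ in a fixed compact interval. Estimates for $\hat\Omega\to0$ are uniform on this interval. Put
\begin{equation}
N=\frac{(\gamma F_1^2)^{1/24}}{\hat\Omega^{1/4}},\qquad h=N^{-3},\qquad
\lambda=\frac{\hat\Omega}{\Omega},\qquad \mu=\frac\zeta\Omega .
\label{N}
\end{equation}
Let $\tau_j$ be the zero which ends stretch $j$. The substitution $\Omega t=\tau_j+hT$, $y=(F_1h/\gamma)^{1/3}X$ turns Eq.~(\ref{duffing}) into
\begin{equation}
X''+2\mu hX'+\lambda^2(X^3-a^3)=0,\qquad a^3=p(\tau_j+hT)/h,
\label{scaled}
\end{equation}
where $a$ is real. We always count $T$ from the nearest zero, so $|T|\le\pi N^3$. For $h=0$, $\lambda=1$ the equation becomes $X''+X^3=T$ if $j=1$, and $X''+X^3=-T$ if $j=2$.

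Let $u=X-a$, $\omega=\sqrt3\lambda|a|$ and $w=(2\omega)^{-1/2}(\omega u-iu')$. Then
\begin{equation}
\begin{split}
w'={}&(i\omega-\mu h)w+\Big(\mu h+\frac{\omega'}{2\omega}\Big)\bar w\\
&+i\alpha(w+\bar w)^2+i\kappa(w+\bar w)^3+i\,\frac{a''+2\mu ha'}{\sqrt{2\omega}},
\end{split}
\label{w}
\end{equation}
with $\alpha=3\lambda^2a(2\omega)^{-3/2}$ and $\kappa=\lambda^2(2\omega)^{-2}$. For complex data and parameters, $\bar w$ is an independent variable, and barred formulas are obtained by changing the sign of the explicit $i$.

We say that a monomial in $w,\bar w$ has \emph{type} $(k,l)$ and \emph{weight} $k/2+4l/3$ if its degree is $k+1$ and its coefficient, on each half of a stretch, is
\[
|T|^{1/3-k/2-4l/3}\,\hat c(hT,\lambda,\mu).
\]
Here $\hat c$ is analytic up to the ends of the half-stretch, and $\hat c(0,\lambda,\mu)$ does not depend on $\mu$. Apart from $i\omega w$, the terms in (\ref{w}) have types $(1,0)$, $(2,0)$, $(0,1)$ and $(-1,2)$, all of weight at least $1/2$.

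A term $c\,w^m\bar w^n$ with $m-n\neq1$ is removed by the substitution
\begin{equation}
w=v+\frac{c}{i\omega(m-n-1)}\,v^m\bar v^n .
\label{step}
\end{equation}
The types of the new terms are obtained by adding to the removed type either nonzero types already present or, through differentiation in $T$, the type $(0,1)$. The new terms therefore have larger weight. All weights belong to $\frac16\mathbb Z$, so finitely many steps remove all nonresonant terms below any given weight. The substitutions are given by the same formulas on both halves of a stretch. We obtain $w=v+O(|T|^{-1/2})$ and
\begin{equation}
v'=(i\omega-\mu h+i\beta v\bar v)v+(r_1+ir_2)v+|T|^{-12}E.
\label{normal}
\end{equation}
This holds for $v$ in any bounded set and $|T|\ge R$, with $R$ depending on the set. The function $E$ is analytic in $v,\bar v,|T|^{-1/6},hT,\lambda,\mu$. The functions $r_1,r_2$ are polynomials in $v\bar v$, real for real parameters.

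The first substitution is $w=v+\frac\alpha\omega(v^2-2v\bar v-\frac13\bar v^2)$, and the resonant term of type $(2,0)$ has
\begin{equation}
\beta=3\kappa-\frac{20\alpha^2}{3\omega}=-\frac7{12a^2}.
\end{equation}
Resonant terms have even $k\ge0$, and no new term of type $(0,1)$ is created. Terms with $l=0$ have imaginary coefficients, because this is so in (\ref{w}) and the corresponding substitutions (\ref{step}) are real. The remaining resonant terms with $l=0$ have $k\ge4$, and those with $l\ge1$ have weight at least $7/3$. Hence
\begin{equation}
r_1=O(|T|^{-2}),\qquad r_2=O(|T|^{-5/3}).
\label{r}
\end{equation}

If $r_1$, $r_2$ and $E$ are dropped, Eq.~(\ref{normal}) has the solution
\begin{subequations}
\label{z}
\begin{gather}
v=ze^{\Sigma},\qquad \Sigma=-\mu hT+i\Theta+i\Lambda z\bar z,\\
\Theta=\int_0^T\omega\,dT=O(|T|^{4/3}),\qquad
\Lambda=\int_0^T\beta e^{-2\mu hT}dT=O(|T|^{1/3}),
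\end{gather}
\end{subequations}
with constant $z$. We use (\ref{z}) as an exact change of variable.

At the midpoint of stretch $j$ one state has two values of $z$, according to whether $T$ is counted from the beginning or from the end. They are related by the flow of the truncated equation over the whole stretch, that is, by
\begin{equation}
\sqrt J\,e^{i\psi}\longmapsto\rho_j\sqrt J\,e^{i\phi},\qquad
\phi=\psi+\lambda\theta_jN^4-b_j(\mu)JN .
\label{twist}
\end{equation}
Let $S_j^N$ be the exact map which carries $z$ from the midpoint of stretch $j$ to the next midpoint, with $T$ counted from the zero between them. The Poincar\'e map of Eq.~(\ref{duffing}) is the alternating composition of $S_1^N$, $S_2^N$ and the two maps (\ref{twist}).

\section{Passage through a zero of the force}
\label{passage}

We now show that $S_j^N$ has a limit, and that a solution which arrives at a zero without ringing leaves it with ringing. Given a disc in the $z$ plane and $A>0$, let $\mathcal D_A$ be the complex set on which $(\operatorname{Re}z,\operatorname{Im}z)$ is within $A/N$ of the disc, $|\lambda-1|\le AN^{-5}$, and $|\mu-\hat\mu|\le AN^{-2}$.

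\begin{lemma}
\label{L1}
(a) For $h=0$, $\lambda=1$, the rule $z(-\infty)\mapsto z(+\infty)$ defines a $C^3$ diffeomorphism $S_j$ of a disc $|z|\le r_0$ onto its image. It contains no parameters, and
\begin{equation}
|S_1(0)|^2=|S_2(0)|^2=J_*>0 .
\label{Jstar}
\end{equation}
(b) For each $A$ and large $N$, the map $S_j^N$ is holomorphic on the set $\mathcal D_A$ of this disc, with derivatives up to order three bounded independently of $N$. For real data, $\lambda=1$ and $\mu=\hat\mu$, the difference $S_j^N-S_j$ and its derivatives in $z,\bar z,\mu$ up to order two are $O(N^{-2})$.
\end{lemma}

\begin{proof}
\emph{The equation for $z$.} Equations (\ref{normal}) and (\ref{z}) give
\[
z'=\mathcal V\equiv Z-i\Lambda z(\bar zZ+z\bar Z),\qquad Z=(r_1+ir_2)z+|T|^{-12}Ee^{-\Sigma}.
\]
On $\mathcal D_A$, for any fixed disc, $|\operatorname{Re}\Sigma|\le C+CA|T|^{1/3}/N$. For $|T|\le N$ and large $N$ this is bounded independently of $A$. For $|T|\ge N$ it is bounded by a constant depending on $A$. There (\ref{normal}) still applies for large $N$, and such constants are absorbed by one power of $|T|$.

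Each differentiation of $e^{\pm\Sigma}$ in $z,\bar z,\lambda,\mu$ costs at most $C|T|^{4/3}$. Differentiation in $h$ costs $C|T|^{7/3}$ in the exponentials and $C|T|$ elsewhere. The terms with $r_1,r_2$ contain no oscillating factor, as $v\bar v=e^{-2\mu hT}z\bar z$. Thus (\ref{r}) yields, for $|T|\ge R$,
\begin{equation}
\|\mathcal V\|_{C^4}\le C|T|^{-5/3},\qquad
\|\mathcal V-\mathcal V|_{h=0}\|_{C^3}\le Ch|T|^{-2/3}.
\label{V}
\end{equation}
The first bound holds on $\mathcal D_A$ for $N\ge N(A)$, with $C$ and $R$ independent of $A$. It also holds for real data at $h=0$. The second bound holds for real data. The field $\mathcal V|_{h=0}$ does not depend on $\mu$.

The first bound is integrable. Hence, for $h=0$ and large $R$, the flows from $-\infty$ to $-R$ and from $R$ to $+\infty$ are $C^3$ diffeomorphisms on any given disc. To define $S_j$ near $0$ it remains to check that $w$ stays bounded after the passage. The change $X\to-X$ exchanges the two limit equations and preserves $|w|$. This gives the equality in (\ref{Jstar}), and we need only consider $X''+X^3=T$.

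\emph{Boundedness of $w$.} Here $a=T^{1/3}$. Put
\[
\Pi=\tfrac32a^2u^2+au^3+\tfrac14u^4\ge\tfrac12a^2u^2,\qquad \mathcal E=\tfrac12u'^2+\Pi .
\]
Then
\begin{equation}
\mathcal E'=-a''u'+a'(3au^2+u^3).
\label{energy}
\end{equation}
Since $3a^2u^2+au^3\le3\Pi$, we have $\mathcal E'\le|a''|\sqrt{2\mathcal E}+\mathcal E/T$. Therefore $\mathcal E=O(T)$ and $u/a=O(T^{-1/6})$. For $T\ge1$ the quantity $I=\mathcal E/a+a'uu'/(2a^2)$ is comparable with $\mathcal E/a$, and
\[
I'=-\frac{a'}{a^2}\Big(\frac32au^3+\frac34u^4\Big)-\frac{a''}{a}u'-\frac{a'a''}{2a^2}u+\Big(\frac{a'}{2a^2}\Big)'uu' .
\]
Thus $|I'|\le CT^{-7/6}(1+I)$. So $I$ is bounded, and so is $|w|^2\le\sqrt3\,\mathcal E/a$.

\emph{Positivity of $J_*$.} Suppose that $S_1(0)=0$. The corresponding solution $X$ has $w\to0$ at both ends, and so has the solution $-X(-T)$. Only one solution has $z(-\infty)=0$, so $X$ is odd and $X(0)=0$. By (\ref{V}), $z=O(T^{-2/3})$ as $T\to+\infty$. Hence $w=O(T^{-1/2})$ and $\mathcal E\to0$.

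Let $T_0\ge0$ be the largest zero of $X$. For $T>T_0$ we have $u>-a$, so (\ref{energy}) gives $\mathcal E'\ge-|a''|\sqrt{2\mathcal E}$. Integration from infinity yields
\begin{equation}
u'^2+2\Pi\le a'^2\qquad(T>T_0).
\label{back}
\end{equation}
In particular $X'\ge0$ there. If $T_0\ge1$, then $2\Pi=\frac32a^4>a'^2$ at $T_0$, contradicting (\ref{back}). So $d=1-T_0\in(0,1]$.

At $T=1$, inequality (\ref{back}) reads $u'^2+u^2(3+2u+\frac12u^2)\le\frac19$. It implies $X'(1)\le\frac23$ and $\frac34<x<\frac65$, where $x=X(1)$. By Taylor's formula and the monotonicity of $X$,
\begin{align*}
0=X(T_0)&=x-dX'(1)+\int_{T_0}^1(T-T_0)(T-X^3)\,dT\\
&\ge x-\tfrac23d+\tfrac13d^2-\tfrac12x^3\ \ge\ x-\tfrac12x^3-\tfrac13 .
\end{align*}
The concave function $x-\frac12x^3$ equals $\frac{69}{128}$ at $x=\frac34$ and $\frac{42}{125}$ at $x=\frac65$. Both values exceed $\frac13$. This contradiction proves (a).

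\emph{Convergence.} We split the passage at $T=\pm R$, with $R$ large and fixed. On $[-R,R]$, Eq.~(\ref{scaled}) depends analytically on $h$, $\lambda$ and $\mu h$. On the outer parts we apply Gronwall's inequality to $z'=\mathcal V$ and to its variational equations. A solution starting in $\mathcal D_A$ stays within $CA/N$ of a real solution. The use of (\ref{V}) along it is justified because the constants there do not depend on $A$. This gives holomorphy and the bounds on derivatives. For real data the difference from the limit is at most
\[
Ch+C\int_R^{\pi/h}hT^{-2/3}dT+C\int_{\ell_1/(2h)}^\infty T^{-5/3}dT=O(h^{2/3})=O(N^{-2}),
\]
which proves (b).
\end{proof}

\section{Birth of period doubling}
\label{birth}

Equation (\ref{twist}) multiplies a change of $J$ by the large factor $N$. We therefore look for orbits on which the outgoing value of $J$ is stationary with respect to the incoming phase at both zeros. Write
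\[
S_j\big(\rho_j\sqrt J\,e^{i\phi}\big)=\sqrt{G_j}\;e^{i\Psi_j},
\]
where $G_j,\Psi_j$ are functions of $J,\phi,\mu$. By Lemma \ref{L1}(a) the gradient of $|S_j|^2$ at $0$ is not zero, so
\[
G_j=J_*+C_j\rho_j\sqrt J\cos(\phi-\phi_j^\circ)+O(\rho_j^2),\qquad C_j>0 .
\]
Consider the four equations
\begin{equation}
G_j(J_j,\phi_j,\mu)=J_{j+1},\qquad \rho_j^{-1}\partial_\phi G_j(J_j,\phi_j,\mu)=0,\qquad j=1,2 .
\label{base}
\end{equation}
At $\rho_1=\rho_2=0$ they have the nondegenerate solution $J_1=J_2=J_*$, $\phi_1=\phi_1^\circ+\pi$, $\phi_2=\phi_2^\circ$. The implicit function theorem continues it to functions $J_j(\mu)$, $\phi_j(\mu)$ for large $\mu$, with $J_j-J_*$ and $dJ_j/d\mu$ of order $O(\rho_1)$. At this solution we put
\begin{gather*}
\psi_{j+1}=\Psi_j,\qquad k_j=\tfrac12\partial_\phi^2G_j,\qquad d_j=\partial_JG_j,\qquad e_j=\partial_\phi\Psi_j,\\
m_j=-\frac{d}{d\mu}(b_jJ_j).
\end{gather*}
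For large $\mu$ we have
\begin{equation}
k_1>0>k_2,\quad |k_j|\asymp\rho_j,\quad d_j,e_j=O(\rho_j),\quad m_j>0,\quad \frac{m_1}{m_2}\to1,
\label{sizes}
\end{equation}
where the last two statements follow from (\ref{asym}). Also $d_je_j\ne0$, since this product is the Jacobian of $(G_j,\Psi_j)$ with respect to $(J,\phi)$.

The orbit closes if the phases in (\ref{twist}) match. This gives two \emph{birth conditions} for $(\hat\Omega,\hat\zeta)$:
\begin{equation}
\boxed{\ \theta_jN^4-b_j(\hat\mu)J_j(\hat\mu)N+\psi_j(\hat\mu)-\phi_j(\hat\mu)\in2\pi\mathbb Z,\qquad j=1,2,\ }
\label{cond}
\end{equation}
with $N$ given by (\ref{N}) and $\hat\mu=\hat\zeta/\hat\Omega$.

These conditions have many solutions. Fix a large $\mu_0$ and put $N^4=N_0^4+\xi_0$, $\hat\mu=\mu_0+\eta_0/N_0$. As $N_0\to\infty$, the increments of the left-hand sides converge to $\theta_j\xi_0+m_j\eta_0$, in $C^1$ on bounded sets. By (\ref{asym}) and (\ref{sizes}),
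\begin{equation}
\theta_2m_1-\theta_1m_2>0 .
\end{equation}
The image of a fixed bounded set therefore covers a square of side $2\pi$. So for every large $N_0$ there is a solution with $N^4=N_0^4+O(1)$ and $\hat\mu=\mu_0+O(1/N_0)$. In particular, solutions accumulate at the origin in every direction $\zeta=\mu_0\Omega$ with $\mu_0$ large.

Next we compute the Poincar\'e map near a solution.

\begin{lemma}
\label{L2}
For every $\epsilon_0>0$ there is $\mu_*$ with the following property. Let $\mu^*>\mu_*$, and let $(\hat\Omega,\hat\zeta)$ solve (\ref{cond}) with $\hat\mu\in[\mu_*,\mu^*]$ and $\hat\Omega$ sufficiently small. Then there are parameters $s,\nu$, defined by
\begin{subequations}
\label{window}
\begin{gather}
\Omega=\Omega_c-\Delta_\Omega s,\qquad \zeta=\zeta_c-\Delta_\zeta\nu,\qquad
\Delta_\Omega\asymp\hat\Omega^{9/4},\qquad\Delta_\zeta\asymp\hat\Omega^{3/2},\\
\Omega_c=\hat\Omega+O(\Delta_\Omega),\qquad \zeta_c=\hat\zeta+O(\Delta_\zeta),
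\end{gather}
\end{subequations}
and real analytic coordinates in which the Poincar\'e map of Eq.~(\ref{duffing}) is
\begin{equation}
(U,W)\longmapsto\big(\nu-s^2-U^2+g(U,W,s,\nu),\ U\big).
\label{henon}
\end{equation}
The function $g$ is holomorphic, and $|g|<\epsilon_0$, for $|U|,|W|,|s|,|\nu|<10$.
\end{lemma}

\begin{proof}
Put $\Omega=\hat\Omega(1-\xi N^{-5})$ and $\zeta=\hat\zeta+\hat\Omega\eta N^{-2}$. Then
\[
\lambda=1+\xi N^{-5}+O(N^{-10}),\qquad \mu=\hat\mu+\eta N^{-2}+O(N^{-5}).
\]
Number successive stretches by $i$, with coefficients depending on $i$ modulo 2 and evaluated at $\hat\mu$. On stretch $i$ write
\[
\phi=\phi_i+\frac{x_i}N,\qquad J=J_i+\frac1{N^2}\Big(q_i+\eta\,\frac{dJ_i}{d\mu}\Big).
\]
We expand $S_i^N$ by Taylor's formula, using Lemma \ref{L1}(b), and then apply (\ref{twist}) and (\ref{cond}). Uniformly on bounded complex sets,
\begin{subequations}
\label{half}
\begin{align}
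q_{i+1}&=\sigma_i+d_iq_i+k_ix_i^2+O(1/N),\label{halfa}\\
x_{i+1}&=e_ix_i+\theta_{i+1}\xi+m_{i+1}\eta-b_{i+1}q_{i+1}+O(1/N).\label{halfb}
\end{align}
\end{subequations}
Here $\sigma_i$ is the value of $N^2(|S_i^N|^2-|S_i|^2)$ at the base point, a real constant bounded in $N$. In (\ref{halfa}) the term linear in $x_i$ is $O(1/N)$, by the second equation in (\ref{base}). The terms with $\eta$ cancel by the $\mu$-derivative of the first equation in (\ref{base}).

For the moment we omit the terms $O(1/N)$. Below, ``const'' denotes real constants bounded in $N$. Equation (\ref{halfb}) expresses $q_i$ through $x_i$ and $x_{i-1}$. As $e_{i-1}\neq0$, we may use $x_{i-1}$ as a coordinate in place of $q_i$. After constant shifts of the $x_i$ which complete the squares, we get
\begin{equation}
x_{i+1}=\mathrm{const}+\tilde\theta_{i+1}\xi+\tilde m_{i+1}\eta-K_ix_i^2-\epsilon_ix_{i-1},
\label{rec}
\end{equation}
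where, with $D_i=d_ib_{i+1}/b_i$,
\[
K_i=b_{i+1}k_i,\quad \epsilon_i=D_ie_{i-1},\quad
\tilde\theta_{i+1}=\theta_{i+1}-D_i\theta_i,\quad \tilde m_{i+1}=m_{i+1}-D_im_i .
\]

One period of the force takes $(x_1,x_0)$ to $(x_3,x_2)$. Define
\[
\Xi=\frac{\mathrm{const}+\tilde\theta_2\xi+\tilde m_2\eta}{1+\epsilon_1},\qquad
\vartheta=(1+\epsilon_1)\frac{\tilde\theta_1}{\tilde\theta_2},\qquad
\chi=\tilde m_1-\frac{\tilde\theta_1}{\tilde\theta_2}\tilde m_2,
\]
with the constant taken from the equation for $x_2$. For even $i$ put $x_i=\Xi+\hat x_i$. Then (\ref{rec}) becomes
\begin{align*}
\hat x_2&=-K_1x_1^2-\epsilon_1\hat x_0,\\
x_3&=\mathrm{const}+\chi\eta-\vartheta\hat x_2-K_2\Big(\Xi-\frac{\vartheta}{2K_2}+\hat x_2\Big)^2-\epsilon_2x_1 .
\end{align*}
As $\hat\mu\to\infty$, we have $\vartheta\to\theta_1/\theta_2>0$ and $\chi/\tilde m_2\to1-\theta_1/\theta_2>0$.

Set $Q=\sqrt{-\vartheta K_1K_2}$, $U=-\vartheta K_1x_1$, $V=\vartheta^2K_1\hat x_0$, and
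\[
\nu=\mathrm{const}-\vartheta K_1\chi\eta,\qquad s=\mathrm{const}+\frac{Q\tilde\theta_2}{1+\epsilon_1}\,\xi .
\]
With suitable constants the map takes the form
\begin{equation}
V^+=-U^2-\epsilon_1V,\qquad
U^+=\nu+V^+-(s-\epsilon''\nu+\epsilon'V^+)^2-\epsilon_2U,
\label{UV}
\end{equation}
where $\epsilon'=Q/(\vartheta^2K_1)$ and $\epsilon''=\epsilon'\vartheta\tilde m_2/((1+\epsilon_1)\chi)$. This proves (\ref{window}), with
\begin{equation}
\Delta_\Omega=\frac{(1+\epsilon_1)\hat\Omega}{Q\tilde\theta_2N^5},\qquad
\Delta_\zeta=\frac{\hat\Omega}{\vartheta K_1\chi N^2}.
\label{Delta}
\end{equation}
By (\ref{sizes}), $\epsilon_1,\epsilon_2=O(\rho_1\rho_2)$ and $\epsilon',\epsilon''=O(\sqrt{\rho_2/\rho_1})$. All four numbers tend to zero as $\hat\mu\to\infty$.

Since $\epsilon_2\ne0$, we can replace $V$ by the coordinate $W$ defined by
\[
\epsilon_2W=\nu+V-(s-\epsilon''\nu+\epsilon'V)^2-U .
\]
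On any given polydisc in $(U,W,s,\nu)$, and for large $\hat\mu$, this equation has a holomorphic solution $V=U-\nu+s^2+o(1)$, while its other root tends to infinity. Equations (\ref{UV}) now read $U^+=\nu-s^2-U^2+o(1)$, $W^+=U$. We choose $\mu_*$ so that this error is below $\epsilon_0/2$ on a sufficiently large polydisc.

For $\hat\mu\in[\mu_*,\mu^*]$, all changes of variables made after (\ref{half}), and their inverses, are bounded independently of $N$. Restoring the omitted terms thus adds $O(1/N)$ to $U^+$ and $W^+$. Finally we take $W^+=U+O(1/N)$ as the new coordinate $U$. For large $N$ this gives (\ref{henon}).
\end{proof}

\section{Build-up of period doubling}
\label{build}

We need to control all doublings of the map (\ref{henon}) with a single choice of $\epsilon_0$. We call a period doubling \emph{regular} if one multiplier crosses $-1$ with nonzero speed, the other one (if present) is inside the unit circle, and the cubic coefficient of the second iterate of the return map on the centre manifold is negative. A regular doubling creates an attracting cycle and persists under small perturbations.

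We use the following published results.
\begin{enumerate}
\item[(R1)] The family $c-U^2$ has regular doublings from period $2^{n-1}$ to $2^n$ at $c_n^0$, where $c^0_1=\frac34$, $c^0_2=\frac54$ and $c_n^0\nearrow c^0_\infty=1.401\ldots$ The cycle of period $2^n$ attracts on $(c_n^0,c_{n+1}^0)$. The topological entropy is positive for $c^0_\infty<c\le2$ \cite{MS,Mi2}.
\item[(R2)] The doubling renormalization $\mathcal R$ of maps $(f(U)+\text{small},\,U)$ is a restriction of the second iterate, written in new coordinates. It is analytic and extends to complex maps. It has a hyperbolic fixed point with one unstable eigenvalue, $\delta$. The unstable manifold is that of the one-dimensional theory. The quadratic family crosses the stable manifold transversally at $c_\infty^0$ \cite[Sections 3 and 4]{CLM}.
\item[(R3)] The local unstable manifold $\{f_t\}$ consists of quadratic-like maps and is transversal to the hybrid classes. Straightening maps its connectedness locus homeomorphically onto a neighbourhood of $c_\infty^0$ in the Mandelbrot set of $c-U^2$, and commutes with complex conjugation \cite[Sections 4 and 6]{Ly}.
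\item[(R4)] If an interval map has positive entropy, some iterate has a topological horseshoe, and this persists under small multidimensional perturbations \cite{MZ}.
\end{enumerate}

The next lemma is the usual universality argument, with attention to the dependence on the perturbation. Let
\[
H_{c,g}(U,W)=(c-U^2+g(U,W,c),\,U),
\]
where $g$ belongs to the Banach space of bounded holomorphic functions on $|U|,|W|<10$, $|c|<2$.

\begin{lemma}
\label{L3}
On a ball about $g=0$ there are holomorphic functions $c_n(g)$, $1\le n\le\infty$, and $\mathcal A(g)$, such that $c_n(0)=c_n^0$, $|c_n(g)|<2$, and uniformly
\begin{equation}
\delta^n\big(c_\infty(g)-c_n(g)\big)\longrightarrow\mathcal A(g).
\label{univ}
\end{equation}
For real $g$ we have $\mathcal A>0$ and $c_1<c_2<\cdots$. The map $H_{c,g}$ has an attracting fixed point for $-\frac15\le c<c_1$. It undergoes successive regular doublings at the $c_n$, and the cycle born at $c_n$ attracts until it doubles at $c_{n+1}$. The entropy is positive for $c_\infty<c\le\frac32$.
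\end{lemma}

\begin{proof}
We parametrize the unstable manifold so that $\mathcal Rf_t=f_{\delta t}$. By (R3) we may also arrange that $t=-\delta^{-n}$ straightens to $c_n^0$ for all large $n$.

These doublings of $f_t$ are regular. The real hybrid conjugacy preserves the parabolic cycle and its two attracting petals along the real axis, so the cubic coefficient is negative. It also preserves attracting multipliers. By (R1) and (R3), the multiplier therefore takes each value in the unit disc at most once for complex $t$ near $-\delta^{-n}$. A nonconstant holomorphic function with this property has nonzero derivative where it equals $-1$.

Choose coordinates $(t,r)$ near the fixed point which straighten both invariant manifolds. In an adapted norm,
\[
\mathcal R(t,r)=\big(\delta t(1+O(\|r\|)),\ r^+\big),\qquad \|r^+\|\le q\|r\|,\quad q<1 .
\]
For a fixed large $k$ and $(c,g)$ near $(c_\infty^0,0)$, the map $\mathcal R^kH_{c,g}$ lies in this chart. By (R2), its coordinate $t$ has a simple zero at a holomorphic function $c=c_\infty(g)$.

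Start from $c=c_\infty(g)+\delta^{-n}t'$, with $t'$ small, and renormalize $n$ times. The orbit stays in the chart from step $k$ on, and $r=O(q^i)$ at step $i$. The product of the factors $1+O(\|r\|)$ thus has uniformly small tails. Each factor tends, as $n\to\infty$, to its value on the orbit of $H_{c_\infty(g),g}$. Hence there is a nonvanishing holomorphic $\mathcal A(g)$ with
\begin{equation}
\mathcal R^nH_{c_\infty(g)+\mathcal A(g)\delta^{-n}t,\;g}\longrightarrow f_t,
\label{limit}
\end{equation}
uniformly for $|t|\le t_0$ and $g$ in a fixed ball. Comparison with (R1) at $g=0$ gives $\mathcal A(0)>0$, so $\mathcal A>0$ for real $g$.

Fix $m$ with $\delta^{-m}<t_0$. On $[-\delta^{-m},-\delta^{-m-1}]$ the family $f_t$ has two regular doublings joined by a branch of attracting cycles. By (\ref{limit}) this configuration persists for all $n\ge n_0$, with $n_0$ independent of $g$. The implicit function theorem gives holomorphic functions $c_{n+m}(g)$ satisfying (\ref{univ}). Its uniqueness statement shows that the last doubling found at level $n$ is the first one found at level $n+1$. The finitely many earlier doublings persist by (R1) after the ball is reduced, and they join the later ones in the same way.

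By (R1) and (R3), $f_t$ has positive entropy on $[\frac12\delta^{-m-1},\delta^{-m}]$. Compactness, (R4) and (\ref{limit}) give positive entropy of $H_{c,g}$ on an interval of fixed length to the right of $c_\infty(g)$. On the remaining compact interval, up to $\frac32$, we apply (R4) to $c-U^2$ and reduce the ball once more.
\end{proof}

\section{Differential condition for all period doublings}
\label{diff}

We can now write the exact counterpart of the differential condition of \cite{KO1,KO3}. Consider the $2^{n-1}$-th iterate of the Poincar\'e map near the $n$-th doubling. On its centre manifold it acts as
\[
B\longmapsto P_n(B)=MB+a_2B^2+\cdots,
\]
where $B$ is the displacement from the cycle and $M(\Omega,\zeta)$ is the multiplier. The doubled solution is described by the amplitude-frequency function
\begin{equation}
L_n(B,\Omega;\zeta)\equiv\frac{P_n(P_n(B))-B}{B}=0 .
\label{L}
\end{equation}
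The curve (\ref{L}) has an isolated point where
\begin{subequations}
\label{isolated}
\begin{gather}
L_n=0,\qquad \partial_BL_n=0,\qquad \partial_\Omega L_n=0,\\
\partial_B^2L_n\,\partial_\Omega^2L_n-(\partial_B\partial_\Omega L_n)^2>0 .
\end{gather}
\end{subequations}

\begin{theorem}
Let $\gamma>0$, $0<F_0<F$ and $0<\epsilon<\frac1{20}$. There is $\mu_*$ such that, for every $\mu^*>\mu_*$, conditions (\ref{cond}) have solutions with $\mu_*\le\hat\zeta/\hat\Omega\le\mu^*$ and arbitrarily small $\hat\Omega$. Each such solution with $\hat\Omega$ small enough determines a window (\ref{window}), with $|s|\le0.9$ and $0.7\le\nu\le1.5$, in which Eq.~(\ref{duffing}) has the following properties.
\begin{enumerate}
\item[(i)] There are analytic functions $\nu_1(s)<\nu_2(s)<\cdots\to\nu_\infty(s)$ with
\begin{equation}
\|\nu_n-s^2-c_n^0\|_{C^2}<\epsilon,\qquad 1\le n\le\infty .
\label{parabolas}
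\end{equation}
For $\nu<\nu_1(s)$ there is an asymptotically stable solution of period $2\pi/\Omega$. It undergoes successive regular doublings on the curves $\nu=\nu_n(s)$. The solution of period $2^n\cdot2\pi/\Omega$ is asymptotically stable for $\nu_n(s)<\nu<\nu_{n+1}(s)$. For $\nu>\nu_\infty(s)$ the Poincar\'e map has positive topological entropy.
\item[(ii)] As $\zeta$ decreases, the $n$-th doubling is born at a single point $(\Omega_n,\zeta_n)$, and $\zeta_1>\zeta_2>\cdots\to\zeta_\infty$. For $\zeta<\zeta_n$ it occurs at exactly two frequencies. They bound the $n$-th bubble, which lies inside the previous one.
\item[(iii)] For every $n$, conditions (\ref{isolated}) hold at $B=0$, $\Omega=\Omega_n$, $\zeta=\zeta_n$.
\item[(iv)] The frequencies $\Omega_n$ have a limit $\Omega_\infty$, and $\delta^n(\Omega_n-\Omega_\infty)$ converges. If $\mathcal W_n$ is the width of the $n$-th bubble at $\zeta=\zeta_\infty$, then
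\begin{equation}
\frac{\zeta_{n-1}-\zeta_n}{\zeta_n-\zeta_{n+1}}\longrightarrow\delta,\qquad
\frac{\mathcal W_n}{\mathcal W_{n+1}}\longrightarrow\sqrt\delta .
\label{laws}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Solutions of (\ref{cond}) were found in Section \ref{birth}. We apply Lemma \ref{L2} with $\epsilon_0$ much smaller than the radius of the ball in Lemma \ref{L3}. For complex $|s|<2$ put
\[
g_s(U,W,c)=g(U,W,s,c+s^2),\qquad \nu_n(s)=s^2+c_n(g_s).
\]
Since $|c_n|<2$, the Schwarz lemma gives $|c_n(g_s)-c_n^0|\le C\epsilon_0$, with $C$ independent of $n$. Cauchy's estimates then yield (\ref{parabolas}) for small $\epsilon_0$. In the window, $c=\nu-s^2$ lies in $[-\frac15,\frac32]$, so (i) follows from Lemma \ref{L3}.

By (\ref{parabolas}), $\nu_n''>1$, and $\nu_n$ has a unique minimum at an interior point $s_n$. Moreover $0.7<\nu_n(s_n)<1.5<\nu_n(\pm0.9)$. This proves (ii), with
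\begin{equation}
\Omega_n=\Omega_c-\Delta_\Omega s_n,\qquad \zeta_n=\zeta_c-\Delta_\zeta\nu_n(s_n).
\label{points}
\end{equation}

As the doubling is regular, $M+1$ is a positive smooth multiple of $\nu_n(s)-\nu$. At the point (\ref{points}) we thus have $M=-1$, $\partial_\Omega M=0$ and $\partial_\Omega^2M>0$. Now
\[
L_n=M^2-1+a_2M(1+M)B+O(B^2).
\]
So at $B=0$ the function $L_n$, its gradient in $(B,\Omega)$ and its mixed derivative vanish, while $\partial_\Omega^2L_n=-2\partial_\Omega^2M<0$. Regularity also gives $\partial_B^2L_n<0$. This proves (iii).

Finally, write $\mathcal A(s)=\mathcal A(g_s)$. The convergence in (\ref{univ}) is uniform for complex $s$, so
\begin{equation}
\nu_n(s)=\nu_\infty(s)-\delta^{-n}\big(\mathcal A(s)+o(1)\big)
\label{nun}
\end{equation}
together with derivatives. The equation $\nu_n'(s_n)=0$ gives
\[
\delta^n(s_n-s_\infty)\to\frac{\mathcal A'(s_\infty)}{\nu_\infty''(s_\infty)},\qquad
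\delta^n\big(\nu_\infty(s_\infty)-\nu_n(s_n)\big)\to\mathcal A(s_\infty)>0 .
\]
These limits prove the statements about $\Omega_n$ and $\zeta_n$. The ends of the $n$-th bubble at $\zeta_\infty$ solve $\nu_n(s)=\nu_\infty(s_\infty)$. By (\ref{nun}),
\[
\mathcal W_n\sim2\Delta_\Omega\sqrt{2\mathcal A(s_\infty)/\nu_\infty''(s_\infty)}\;\delta^{-n/2},
\]
which completes the proof of (iv).
\end{proof}

In (\ref{base}) we may instead start from $\phi_1=\phi_1^\circ$, $\phi_2=\phi_2^\circ+\pi$. Then $K_1<0<K_2$, and the proof is unchanged except that $\Delta_\zeta$ in (\ref{Delta}) is negative. The same oscillator therefore has a second infinite family of windows, in which the cascade is built up by \emph{increasing} the damping.

\section{Summary}
\label{summary}

We have proved that the birth of period doubling at an isolated point, found in \cite{KO1} for the first doubling within harmonic balance, takes place in the exact equation (\ref{duffing}) for every doubling of a cascade. This holds in infinitely many windows for each $\gamma>0$ and $0<F_0<F$, with no further relation between these parameters. The windows are located by Eqs.~(\ref{cond}), their sizes are given by Eq.~(\ref{Delta}), and the births obey the laws (\ref{laws}).

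The asymmetry enters twice. The inequality $\theta_1<\theta_2$ allows frequency and damping to tune the two phases independently. The inequality $\ell_1<\ell_2$ makes one fold much stronger than the other, so that the Poincar\'e map is close to a quadratic map with parameter $\nu-s^2$. This parameter has a maximum as a function of frequency, which is why all doublings in a window are born at nearly the same $\Omega$.

The result is asymptotic. We have not computed $\mu_*$, the admissible range of $\hat\Omega$, or the parameter-free maps $S_j$ which enter (\ref{cond}). The numerical example of \cite{KO1} shows the same clustering of frequencies and approach to $\delta$, but it has $N\approx0.9$ and lies outside the regime treated here. That window, and the case $F\le F_0$, are not settled by our argument.

\end{document}
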